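\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Computing Hecke Operators for General Linear Groups Uniformly
  in the Rank and the Discriminant}
\author{Claude}
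\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  McConnell and MacPherson showed that the Hecke operators for an
  arithmetic subgroup of $\GL_n$ over a division algebra can be
  computed in finite terms, in every degree and with any coefficients.
  We give a deterministic algorithm for the same problem whose running
  time is bounded uniformly in the group.  For the units of an order
  of rank~$d$ and discriminant~$\Delta$, it builds a chain complex,
  and a chain map inducing the operator~$T$ in degrees up to~$d$, in
  time $d^{O(d)}(\log\Delta)^{2d}\,\Delta^{1/2}\deg T$, times a fixed
  polynomial in the length of the input.  The quotient may have cusps,
  and no prime has to be inverted.  The exponent $1/2$ cannot be
  lowered.  For $\GL_n(\Z)$ the bound is $\exp(O(n^2\log n))\deg T$,
  and the order $n^2\log n$ cannot be lowered either.
\end{abstract}

\section{Introduction}

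\subsection{The $2\times2$ Case}

The method is easiest to see for $\GL_2(\Z)$, the unit group of
$\cO=M_2(\Z)$.  A point $x+iy$ of the upper half-plane assigns a
length to each matrix in~$\cO$.  The length of
$\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$, for
example, is proportional to $1/y$.  If we delete the points where some
non-zero matrix is very short, we delete one horoball at each cusp.
What remains, the thick part for~$\cO$, is contractible.

The matrix $a=\mathrm{diag}(p,1)$ carries this set to the thick part
for $a\cO a^{-1}$, whose horoballs have other sizes.  Both sets lie in
the thick part for $\cO'=\cO\cap a\cO a^{-1}$, which omits only the
smaller horoball at each cusp.  Modulo the units of~$\cO'$, the last
set has area $O(p)$, and $O(p)$ points suffice to sample it.  To
compute~$T_p$, we let the horoballs of~$\cO'$ swell into those of
$a\cO a^{-1}$ in $O(\log p)$ small steps.  At each step we push chains
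slightly away from the cusps, subdivide them, and round their vertices
to sample points.  Each step is a sparse matrix, and $T_p$ is read off
from the product.

The idea of joining the two ends by a one-parameter family is due to
McConnell and MacPherson~\cite{MM}, who call the parameter the
\emph{temperament}.  They deform the well-rounded retract and record
every change in its cell structure.  We deform a thick part, and use
the well-rounded retract only to recognize points we have already
seen.

\subsection{The General Case}

Let $D$ be a division algebra of finite dimension over~$\Q$, let
$A=M_n(D)$, and suppose $d=\dim_\Q A\ge2$.  Let $\cO$ be any order
in~$A$, and $\Gamma_0=\cO^\times$.  The stabilizers of lattices
in~$D^n$, which are the groups of~\cite{MM}, have this form.  Write
$\Tr$ for the trace of left multiplication on~$A$ over~$\Q$.  The
\emph{discriminant} of~$\cO$ is $\Delta=|\det\Tr(x_ix_j)|$, for any
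$\Z$-basis $(x_i)$.  For $a\in\GL_n(D)$, the \emph{degree} $\deg T_a$
of the Hecke operator is the number of cosets in
$\Gamma_0a\Gamma_0/\Gamma_0$.

The main result of~\cite{MM}, Theorem~5, computes $T_a$ on the
equivariant cohomology $H^i_{\Gamma_0}(X;\rho)=H^i(\Gamma_0;\rho)$ in
finitely many steps.  It gives no bound on their number.  We prove a
bound in which $n$, $D$, $\cO$ and~$a$ may all vary.  Let $\ell$ be
the bit length of the input (Section~\ref{subsec:conv}).

\begin{theorem}\label{main}
  There are an absolute constant~$c_1$ and a deterministic algorithm
  with the following properties.  For $k\ge0$, put
  \[
  B=(d+k)^{c_1(d+k)}\,(2+\log\Delta)^{2d}\,\Delta^{1/2}.
  \]
  \begin{enumerate}
  \item[(a)] Given $\cO$ and~$k$, the algorithm constructs in time
    $B\ell^{c_1}$ a complex $C=(C_{k+1}\to\dots\to C_0)$ of free
    $\Z\Gamma_0$-modules of total rank at most~$B$.
  \item[(b)] Given also $a\in\GL_n(D)$, it constructs in time
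    $B\ell^{c_1}\deg T_a$ a map of $\Z\Gamma_0$-complexes
    $\Phi_a:C\to\Z[\Gamma_0a\Gamma_0]\otimes_{\Z\Gamma_0}C$, written
    as a product of sparse matrices.
  \item[(c)] Let $\rho$ be any left module for the monoid generated by
    $\Gamma_0$ and~$a$.  Let $H^i(C;\rho)$ be the cohomology of
    $\Hom_{\Gamma_0}(C,\rho)$.  Define $\Phi_a^*$ on it by composing
    $\Phi_a$ with $b\otimes\sigma\mapsto bf(\sigma)$, for each
    cochain~$f$.  For $i\le k$ there is a natural injection
    $H^i(\Gamma_0;\rho)\to H^i(C;\rho)$.  The map $\Phi_1^*$ is a
    projection onto its image, and $\Phi_a^*$ restricts to~$T_a$.
  \end{enumerate}
\end{theorem}

Group elements in the output are written as products, as is usual for
large units of number fields; see Section~\ref{subsec:store}.  In the
language of~\cite{MM}, parts (a) and~(b) are the one-time work.  The
every-time work is linear algebra.

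\begin{corollary}
  Suppose $\rho$ is an abelian group with a finite presentation of bit
  length~$r$, and that the action of a matrix of bit length~$m$ can be
  computed in time $(rm)^{O(1)}$.  Then the groups
  $H^i(\Gamma_0;\rho)$ for $i\le k$, with the matrices of~$T_a$ on
  them, can be computed in time $(B\ell r)^{O(1)}\deg T_a$.
\end{corollary}

Subgroups of finite index are handled by coinduction, as in
\cite[\S5.4]{MM}.

Take $k=d$, which exceeds the virtual cohomological dimension.  For
fixed~$d$ we have $B=\Delta^{1/2+o(1)}$.  For $\cO=M_n(\Z)$ we have
$\Delta=n^{n^2}$ and $B=\exp(O(n^2\log n))$.  In
Section~\ref{sec:lower} we check that the size of the cohomology
itself forces both the exponent $1/2$ and the order $n^2\log n$.

Two questions are left open.  If $F$ is the center of~$A$ and
$m^2=[A:F]$, then $\Delta^{1/d}\ge m|d_F|^{1/[F:\Q]}$.  So
$B=\Delta^{O(1)}$ when $[F:\Q]$ is bounded, and
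$B=\Delta^{O(\log\log\Delta)}$ always.  We have not proved a bound
$\Delta^{O(1)}$ for centers of large degree and small root
discriminant.  We also do not claim that linear dependence on
$\deg T_a$ is best possible for a fixed group.

Section~\ref{sec:back} sets notation.  Section~\ref{sec:height}
defines the family of thick parts.  In Section~\ref{sec:net} we sample
a thick part at a fixed cost per point; this gives the
factor~$\Delta^{1/2}$.  In Section~\ref{sec:complex} we build a
complex with only $(d+k)^{O(d+k)}$ generators per point.
Section~\ref{sec:hecke} constructs~$\Phi_a$.

\subsection{Related Work}

The closest work is~\cite{MM}, which Galt and McConnell have continued
in \cite{GM1,GM2}.  The algorithms of Ash and Rudolph~\cite{AR} and of
Gunnells~\cite{Gun} address the top two degrees for subgroups of
$\mathrm{SL}_n(\Z)$.  Ellis~\cite{Ellis} computes Hecke operators on
integral cohomology with contracting homotopies.

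Lipnowski and Page have announced in lectures an algorithm for the
cohomology and Hecke operators of compact arithmetic manifolds.  Like
ours, it builds a complex from a net of points.  As we recall the
announcement, its time is quadratic in the volume, with constants that
depend on the dimension.  For Shimura curves, Ba\"it and
Page~\cite{BP} compute $H^1$ in quasi-linear time from a given
fundamental polygon; the bound they quote for finding the polygon is
quadratic and heuristic.  For $n=1$ and $D$ a field, bounds of the
shape $(\log\Delta)^{O(d)}\Delta^{O(1)}$ are classical
\cite{Len,Sch}.  From that subject we borrow reduced ideals and the
product representation of units.

For a fixed symmetric space, arithmetic manifolds have simplicial
models of size linear in the volume \cite{Gel,FHR}.  As $n$ grows, the
number of classes of perfect forms, which are the vertices of the
well-rounded retract of $\GL_n(\Z)$, is $\exp(\Theta(n^2\log n))$
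\cite{vW,Mos}.  See~\cite{dlT} for upper bounds over totally real and
CM fields.  We know of no earlier bound for computing Hecke operators
that is uniform in the rank and the field.

Several tools come from elsewhere.  That short unipotent elements can
be lengthened simultaneously is the idea of Kazhdan and
Margulis~\cite{KM}; Gelander~\cite{Gel2} uses a Morse function on the
thin part in a related way.  The clustering in Lemma~\ref{lem:round}
is the ball-growing method of \cite{AP,LS}.  Approximations to Rips
complexes with $d^{O(d)}$ simplices per point appear, for subsets
of~$\R^d$, in~\cite{CKR}.

\section{Background and Notation}\label{sec:back}

\subsection{The Symmetric Space}

As in \cite[\S3.2]{MM}, identify $D\otimes\R$, and hence
$A_\R=A\otimes\R$, with a product of matrix algebras over $\R$,
$\mathbb{C}$ and~$\mathbb{H}$.  Let $x^*$ be the conjugate transpose.
Let $N(x)$ be the absolute value of the determinant of left
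multiplication by~$x$.  The Frobenius norm of left multiplication is
$|x|=\Tr(x^*x)^{1/2}$, so $|xy|\le|x||y|$.  For this norm, $\cO$ has
covolume $\Delta^{1/2}$.

The symmetric space modulo homotheties is
$X=\{gg^*\mid g\in A_\R,\ N(g)=1\}$, with the action
$g\cdot Z=N(g)^{-2/d}gZg^*$.  Its unit-speed geodesics are
$r\mapsto ge^{ru}g^*$, where $u=u^*$, $\Tr u=0$ and $|u|=1$.  It is a
Hadamard manifold of dimension less than~$d$, with curvature bounded
below by an absolute constant.  So its distance function is convex,
and a ball of radius $O(1)$ contains at most $(O(1)/r)^d$ points at
mutual distance at least~$r$, for $r\le1$.

Let $L\subset D^n$ be the lattice of first columns of elements
of~$\cO$.  We regard a column as a matrix by padding it with zeros.  A
point $Z=gg^*$ gives a \emph{length} to each element~$x$ of an order,
and to each $v\in L$:
\[
\|x\|_Z=|g^{-1}xg|,\qquad |v|_Z=|g^{-1}v|.
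\]
We have $\|xy\|_Z\le\|x\|_Z\|y\|_Z$ and $|xv|_Z\le\|x\|_Z|v|_Z$.
Covolumes do not depend on~$Z$.  If $\Lambda$ is an order or is~$L$,
let $\lambda(\Lambda,Z)$ be the least length of a non-zero element.

\begin{definition}
  A \emph{$c$-frame} for~$Z$ is a matrix in $\GL_n(D)$ whose columns
  are vectors of~$L$ of length at most $c\,\lambda(L,Z)$.  Let $W(c)$
  be the set of $Z\in X$ that have a $c$-frame.
\end{definition}

Thus $W(1)$ is the well-rounded retract.  Ash~\cite{Ash} constructs a
deformation retraction of~$X$ onto $W(1)$ which keeps the minimum
fixed and lengthens no vector (see \cite[\S3.2]{MM}).  Along it,
$|v|_Z/\lambda(L,Z)$ never increases.  Hence $W(c)$ is connected for
all $c\ge1$.  Since $L$ has rank $d/n$, a point has at most
$(2c+1)^d$ $c$-frames.  Finally,
\begin{equation}\label{eq:Wthick}
  \lambda(\cO,Z)\ge1/c\quad\text{for }Z\in W(c),
\end{equation}
because a shorter element of~$\cO$ would kill every column of a
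$c$-frame.

\subsection{Hecke Operators}

Let $\Xi=\Gamma_0a\Gamma_0/\Gamma_0$, so that $|\Xi|=\deg T_a$.  Let
$\cF$ be the standard free resolution of~$\Z$ for the abstract group
$\GL_n(D)$.  The operator $T_a$ is induced by the map on
$\Hom_{\Gamma_0}(\cF,\rho)$ given by
\begin{equation}\label{eq:hecke}
  (T_af)(\sigma)=\sum_{b\Gamma_0\in\Xi}b\,f(b^{-1}\sigma).
\end{equation}
This is the operator $p_*q^*$ of~\cite{MM}, up to the convention that
exchanges $a$ and~$a^{-1}$.

For $\xi=b\Gamma_0\in\Xi$, put $\cO_\xi=b\cO b^{-1}$ and
$\cO'_\xi=\cO\cap\cO_\xi$.  The stabilizer of~$\xi$ in~$\Gamma_0$ is
the unit group of~$\cO'_\xi$.  Let $\nu$ be the least positive integer
with $\nu a,\nu a^{-1}\in\cO$.  Then $\nu^2\cO$ and $\nu^2\cO_\xi$ lie
in~$\cO'_\xi$.  We work on $\Xi\times X$ with the diagonal action
of~$\Gamma_0$.  Different sheets $\{\xi\}\times X$ are at infinite
distance.

\subsection{Conventions for Algorithms}\label{subsec:conv}

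The input consists of structure constants for~$D$, a basis of~$\cO$,
the matrix~$a$, and the identification of $D\otimes\R$ with a product
of matrix algebras, given by real algebraic numbers.  Time means bit
operations on a random access machine.  All implied constants are
absolute.  Fix a sufficiently large absolute integer~$c_0$, and put
\[
\eps=\frac1{c_0(d+k)},\qquad \delta=\eps^{13}.
\]
A number is \emph{moderate} if it is at most $(d+k)^{O(d+k)}$.  A
computation is \emph{cheap} if its time is a moderate number times
$\ell^{O(1)}$.  A matrix or lattice is \emph{small} if its bit length
is $(\ell/\eps)^{O(1)}$.  A point of~$X$ is small if its distance
from~$1$ is $(\ell/\eps)^{O(1)}$.

Real numbers are computed with error at most~$\delta^2$, and
comparisons are made between computed values.  Every estimate below
leaves room for this error.  A list of the points within distance~$r$
of a given point must contain all of them, and may contain some that
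are slightly farther away.  On small data, distances, geodesics and
Cholesky factors are found to this accuracy in polynomial time.  We
make choices only at one member of each free $\Gamma_0$-orbit and
transport them to the others, so equivariance is exact.

Hermite and Smith normal forms take polynomial time~\cite{KB}.  The
shortest and closest vector problems in rank~$d$ take time $d^{O(d)}$
times a polynomial in the bit length~\cite{Kan}.  It is therefore
cheap to list the vectors of length at most $R\lambda$ in a small
lattice~$\Lambda$ of minimum~$\lambda$, if $R=\eps^{-O(1)}$.  Indeed,
for an integer $J>2R$, each of them is the unique shortest vector in
its class modulo~$J\Lambda$.

\section{Varying the Thick Part}\label{sec:height}

\subsection{Two Families of Heights}

Let $\beta=10d$.  Let $\zeta(\Lambda,Z)$ be the sum of
$(\text{length})^{-\beta}$ over the non-zero elements of~$\Lambda$.
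Define $\Gamma_0$-invariant smooth functions on $\Xi\times X$ by
\begin{align*}
  h_t(\xi,Z)&=-\tfrac1\beta\log\bigl(\zeta(\cO'_\xi,Z)
  +e^{-\beta t}\zeta(\cO_\xi,Z)\bigr)&&(t\ge0),\\
  \hat h_t(\xi,Z)&=-\tfrac1\beta\log\bigl(\zeta(\cO'_\xi,Z)
  +e^{-\beta t}\zeta(L,Z)\bigr)&&(t\in\R).
\end{align*}
In effect, lengths in the second lattice are weighted by~$e^t$, which
plays the part of the temperament.  We use $h_t$ to move chains and
$\hat h_t$ to locate points.

\begin{theorem}\label{thm:height}
  Let $h$ be $h_t$ or $\hat h_t$, and let $\Lambda$ be $\cO_\xi$
  or~$L$ respectively.  Put
  $\mu=\min\{\log\lambda(\cO'_\xi,Z),\ t+\log\lambda(\Lambda,Z)\}$.
  \begin{enumerate}
  \item[(a)] $\mu-\frac12\le h\le\mu$.  As a function of~$t$, $h$ is
    non-decreasing and $1$-Lipschitz.
  \item[(b)] $|\nabla h|\le1$, and the Hessian of~$h$ has norm at most
    $11d$.
  \item[(c)] $|\nabla h_t|\ge1/(4d^2)$ wherever $h_t\le-2$.  The same
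    holds for $\hat h_t$ at points with $Z\notin W(2)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Each of the two lattices has at most $2^{(i+2)d}$ vectors of
  weighted length at most $2^ie^\mu$.  For $j\ge1$, the terms of
  weighted length greater than $2^je^\mu$ therefore contribute at most
  \begin{equation}\label{eq:tail}
    2\sum_{i\ge j}2^{(i+3)d-10di}\,e^{-\beta\mu}
    \le 2^{2-6dj}e^{-\beta\mu}.
  \end{equation}
  The whole sum lies between $e^{-\beta\mu}$ and
  $(2\cdot8^d+1)e^{-\beta\mu}\le e^{\beta/2}e^{-\beta\mu}$.  This
  gives the inequalities in~(a); the dependence on~$t$ is clear from
  the definition.

  Along a geodesic $ge^{ru}g^*$, diagonalize~$u$.  The logarithm
  $\phi$ of any length takes the form
  $\frac12\log\sum w_ie^{r\theta_i}$, with $w_i\ge0$ and
  $|\theta_i|\le\sqrt2$.  Hence $|\phi'|\le1$ and $0\le\phi''\le1$.
  Give each term a probability proportional to its size.  Then
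  $h'=\mathrm{E}(\phi')$ and
  $h''=\mathrm{E}(\phi'')-\beta\,\mathrm{Var}(\phi')$, which
  proves~(b).

  For~(c), call a term \emph{leading} if its weighted length is at
  most~$2e^\mu$.  By~(a), $2e^\mu\le2e^{-3/2}<\frac12$.  The leading
  matrices thus have length less than~$\frac12$, and they all lie
  in~$\cO_\xi$.  Long products of them are shorter than
  $\lambda(\cO_\xi,Z)$, so they generate a nilpotent
  ring~$\mathfrak{n}$.  For $h_t$, let $V=0$.  For $\hat h_t$, let $V$
  be the $D$-span of the vectors of~$L$ of length at most
  $2\lambda(L,Z)$.  Then $V\ne D^n$, the leading vectors lie in~$V$,
  and $\mathfrak{n}V=0$.  The subspaces $V_j=V+\mathfrak{n}^jD^n$ form
  a flag
  \[
  D^n=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_m=V,\qquad m\le n,
  \]
  with $\mathfrak{n}V_j\subseteq V_{j+1}$.

  Tensor with~$\R$ and translate so that $Z=1$.  The orthogonal
  projection onto~$V_j$ commutes with the right action of
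  $D\otimes\R$, because that action is closed under adjoints.  So it
  is a self-adjoint element of~$A_\R$.  Let $u_0$ be the sum of the
  projections onto $V_1,\dots,V_m$, and let $u=\Tr(u_0)/d-u_0$.  Then
  $|u|\le n\sqrt d$.  A leading matrix maps each eigenspace of~$u_0$
  into the sum of those with eigenvalue larger by at least~$1$.  So it
  has $\phi'\ge\frac12$ along $e^{ru}$.  A leading vector lies in the
  top eigenspace of~$u_0$, and at least a fraction $1/n$ of the
  eigenvalues are~$0$.  So it has $\phi'\ge1/(2n)$.  In the direction
  $u/|u|$, all leading terms have
  $\phi'\ge1/(2n^2\sqrt d)\ge1/(2d^2)$.  By~\eqref{eq:tail} the other
  terms have total probability at most $2^{2-6d}$.  Hence
  $h'\ge1/(4d^2)$.
\end{proof}

By~\eqref{eq:tail}, the heights and their gradients are cheap to
evaluate on small data.  Two more consequences will be needed.
\begin{enumerate}
\item[(H1)] For $c\ge2$, following gradient lines retracts each sheet
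  onto its intersection with $\{h_t\ge-c\}$.  This intersection is
  therefore contractible.
\item[(H2)] The gradient flow of~$h_t$ for time~$\eps^3$ is an
  equivariant $2$-Lipschitz map~$\Psi_t$, and
  $h_t(\Psi_tz)\ge\min\{h_t(z)+\eps^7,-2\}$.  Indeed,
  $e^{11d\eps^3}\le2$, and $|\nabla h_t|^2\ge\eps^4$ below the
  level~$-2$.  Euler's method evaluates $\Psi_t$ cheaply.
\end{enumerate}

\subsection{Thick Points}

Call $(\xi,Z)$ \emph{thick} if $\lambda(\cO'_\xi,Z)\ge e^{-8}$.  Call
a subgroup of~$\Gamma_0$ \emph{weakly neat} if each of its elements
whose eigenvalues on~$A$ are all roots of unity is unipotent.

\begin{lemma}\label{lem:thick}
  Let $z$ be thick.  At most $d^{O(d)}$ elements of~$\Gamma_0$ move
  $z$ by $10$ or less.  In a weakly neat subgroup, only the identity
  moves $z$ by $\eps^4$ or less.
\end{lemma}

\begin{proof}
  Let $z=(\xi,gg^*)$, and suppose $\gamma$ moves it by a finite
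  distance~$r$.  Then $\gamma\in\cO'_\xi$, and $y=g^{-1}\gamma g$
  satisfies $yy^*=e^u$ with $\Tr u=0$ and $|u|=r$.  For $r\le10$,
  these~$y$ have $|y|\le e^5\sqrt d$ and are $e^{-8}$ apart.  This
  gives the first claim.

  Let $r\le\eps^4$.  The eigenvalues of~$\gamma$ have modulus at most
  $e^{r/2}$.  A non-zero algebraic integer of degree at most~$d$,
  whose conjugates all have modulus at most $1+1/(30d^2\log6d)$, is a
  root of unity~\cite{BM}.  So if $\gamma$ lies in a weakly neat
  subgroup, it is unipotent, and $\Tr y=d$.  Then
  \[
  \|\gamma-1\|_Z^2=\Tr e^u-2\Tr y+d=\Tr e^u-d\le|u|^2<e^{-16},
  \]
  so $\gamma=1$.
\end{proof}

\section{Computing a Net}\label{sec:net}

\subsection{Statement of Results}

\begin{definition}
  A \emph{net} is a list $z_1,\dots,z_s$ of thick points of
  $\Xi\times X$ whose $\Gamma_0$-orbits are at least $\delta/4$ apart.
  Its \emph{nodes} are the elements of the free $\Gamma_0$-set
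  $\cN=\Gamma_0\times\{1,\dots,s\}$.  The node $(\gamma,i)$ is located
  at~$\gamma z_i$.  The net \emph{covers} a set if each point of the
  set is within~$\delta$ of a node.  The \emph{table} lists, for
  each~$i$, the nodes within~$\eps^2$ of~$z_i$.
\end{definition}

By Lemma~\ref{lem:thick} and the packing bound in~$X$, a ball of
radius~$5$ contains at most $M=\eps^{-O(d)}$ nodes.

\begin{lemma}\label{lem:size}
  Every net has
  $s\le\eps^{-O(d)}(2+\log\Delta)^{2d}\Delta^{1/2}\,|\Xi|$.
\end{lemma}

\begin{theorem}\label{thm:net}
  A net covering $\{(\xi,Z)\mid\lambda(\cO'_\xi,Z)\ge e^{-6}\}$ can be
  constructed, with its table, in the time of $s$ cheap computations.
  Afterwards it is cheap to list the nodes within distance~$1$ of any
  point given by a small triple, in the sense of
  Section~\ref{subsec:store}.  The table makes $\cN$ a connected graph
  if $a=1$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
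  Let $\cM\supseteq\cO$ be a maximal order, and $f=[\cM:\cO]$.  Write
  $z_i=(\xi_i,g_ig_i^*)$, and let $U\subset A_\R$ be the ball of
  radius $\delta/100$ about~$1$.  For large real~$r$, consider the
  pairs $(\xi_i,x)$ with $x\in\cM\cap rg_iU$.  Their number is
  asymptotic to $s\,r^d\vol(U)f\Delta^{-1/2}$, and they have
  $N(x)\le(2r)^d$.  If $\gamma\in\Gamma_0$ carries a pair with
  index~$i$ to one with index~$j$, then
  $|g_j^{-1}\gamma g_i-1|\le\delta/40$.  Separation gives $i=j$, and
  then thickness gives $\gamma=1$.  So the pairs lie in different
  orbits.  The number of orbits available is at most
  $|\Xi|\,[\cM^\times:\Gamma_0]$ times the number of left ideals
  of~$\cM$ of index at most $(2r)^d$.  Hence
  \[
  s\,\vol(U)f\Delta^{-1/2}\le2^d\,|\Xi|\,[\cM^\times:\Gamma_0]\,\kappa,
  \]
  where $\kappa$ is the residue at $w=1$ of the sum
  $\sum_I[\cM:I]^{-w}$ over left ideals of finite index.

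  Let $F$ be the center and $m^2=[A:F]$.  By Hey's formula
  (see~\cite{BR}), this sum is $\prod_{j=0}^{m-1}\zeta_F(mw-j)$ with
  some Euler factors omitted.  The residue of~$\zeta_F$ is at most
  $O(2+\log|d_F|)^{[F:\Q]}$ \cite{Lou}, and
  $\zeta_F(2)\cdots\zeta_F(m)\le2^d$.  So
  $\kappa\le O(2+\log\Delta)^d$.

  The group $\Gamma_0$ is the preimage of $(\cO/f\cM)^\times$
  in~$\cM^\times$.  Passing to the semisimple quotient, we see that
  the proportion of units in $\cO/f\cM$ is at least
  $\prod_{p\mid f}(1-1/p)^d\ge(1+\log_2f)^{-d}$.  Thus
  $[\cM^\times:\Gamma_0]\le f(1+\log_2f)^d$.  Since $f^2\le\Delta$ and
  $\vol(U)\ge\eps^{O(d)}$, the lemma follows.
\end{proof}

The rest of this section proves Theorem~\ref{thm:net}.  The difficulty
is to decide whether a new point is near an old orbit without trying
all the old orbits.

\subsection{Storing Points and Group Elements}\label{subsec:store}

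Associate to $(b\Gamma_0,Z)$ the triple $(\cO,b\cO,Z)$.  The group
$\GL_n(D)$ acts on the left on triples $(I,I',Z)$ consisting of two
right $\cO$-lattices in~$A$ and a point of~$X$.  Two points are
$\Gamma_0$-equivalent exactly when their triples are
$\GL_n(D)$-equivalent.  All our geometric computations can be done on
any translate $(I,I',Z)$.  The orders become the left orders of $I$
and~$I'$.  The lattice~$L$ becomes the set of first columns of~$I$,
with lengths rescaled to restore its covolume.

We store $z_i$ as a small triple together with a pointer to a
\emph{chart}, an element $g\in\GL_n(D)$ that carries this triple to
the triple of~$z_i$.  The first chart is~$1$.  Every later chart is
recorded as an earlier one times a small matrix, and is never
multiplied out.  Elements of $\Gamma_0$ and of $\Gamma_0a\Gamma_0$ are
written $gxg'^{-1}$, where $g,g'$ are charts and $x$ is small.

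Two observations keep the data small.  First, let $x$ be a $30$-frame
for $Z=gg^*$.  Then $x^{-1}(\cO,b\cO,Z)$ is small.  To see this, note
that $|g^{-1}x|$, and so $N(x)$, is at most $\exp(\ell^{O(1)})$ by
Minkowski's theorem.  There is an integer $\nu_0\le\exp(\ell^{O(1)})$,
independent of~$x$, with $\nu_0x\in\cO$.  Thus $N(x)\ge\nu_0^{-d}$,
which bounds the inverse of $g^{-1}x$.  Moreover
$\cO\subseteq(\nu_0x)^{-1}\cO\subseteq N(\nu_0x)^{-1}\cO$ and
$\nu\cO\subseteq b\cO\subseteq\nu^{-1}\cO$.

Second, a matrix that carries a small triple to within bounded
distance of a small triple is itself small.  The two ideals bound its
denominator and its norm~$N$, and the two points then bound its size.
So bit lengths do not accumulate as the algorithm runs.

\subsection{Ascent to the Well-Rounded Retract}

There is an integer $t_1=\ell^{O(1)}$ such that
\begin{equation}\label{eq:t1}
  \begin{aligned}
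    \log\lambda(L,Z)&\le t_1-8&&\text{everywhere},\\
    \log\lambda(L,Z)&\ge-t_1&&\text{at thick points}.
  \end{aligned}
\end{equation}
The first bound is Minkowski's.  At a thick point, Minkowski's second
theorem gives $d$ independent elements of~$\cO'_\xi$ of length at most
$\exp(\ell^{O(1)})$.  Applied to a shortest vector of~$L$, they span a
sublattice of finite index.  Comparing covolumes gives the second
bound.

The \emph{ascent} from a point, with a starting value of~$t$, repeats
the following step until the point has a $\frac52$-frame.  If
$\hat h_t>-3$, replace $t$ by $t-1$.  Otherwise move a
distance~$\delta$ in the direction of~$\nabla\hat h_t$.

By Theorem~\ref{thm:height}, a move raises $\hat h_t$ by at least
$\delta/(8d^2)$.  A change of~$t$ lowers it by at most~$1$ and leaves
it above~$-5$.  By~\eqref{eq:t1}, such a change occurs only while
$t>-t_1$.  If $t$ and $-\hat h_t$ are at most $\ell^{O(1)}$ at the
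start, the ascent therefore ends in $\Xi\times W(3)$ after
$(\ell/\eps)^{O(1)}$ steps.

\subsection{Nodes near the Well-Rounded Retract}

We first cover $\Xi\times W(3)$ by nodes in $\Xi\times W(4)$, called
\emph{seeds}.  They are thick by~\eqref{eq:Wthick}.  We keep them in a
dictionary.

Each $Z\in X$ is $yy^*$ for a unique~$y$ which is lower triangular,
with positive diagonal, in every factor of~$A_\R$.  Call a triangular
element~$y_0$ a \emph{grid point} if each diagonal entry is an integer
power of $1+\delta$, and the real coordinates of the other entries in
its row are integer multiples of $\delta$ times that entry.  We have
$(yu)_{ij}=y_{ii}u_{ij}+\sum_{m<i}y_{im}u_{mj}$.  So the condition
that $yu$ be a grid point can be solved for~$u$ row by row.  It
confines $u_{ii}$ to a geometric progression of ratio $1+\delta$, and
each other coordinate in the row to an arithmetic progression of step
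$\delta u_{ii}$.  There is thus a solution with $|u-1|\le\frac1{10}$.
Also, the solutions for which $u$ and $u^{-1}$ have operator norm at
most~$4$ number $\eps^{-O(d)}$ and are cheap to list.  They include
the grid point so chosen for any point within distance~$1$ of~$Z$.

To \emph{store} a new seed, choose a $4$-frame~$x$ and form the small
triple $(I,I',Z)=x^{-1}(\text{its triple})$.  File the seed under the
key $(I,I',y_0)$, where $y_0$ is a grid point chosen for~$Z$ as above.
If $I$ has not occurred before, $x$ becomes a new chart~$g_I$.  In
either case $g_Ix^{-1}\in\Gamma_0$, and we take $g_I(I,I',Z)$ as the
representative of the orbit.  Seeds with the same key are within
distance~$1$ modulo~$\Gamma_0$, so a key has at most $M$ entries.

To \emph{find} the seeds within distance~$1$ of a point~$z$, run
through its $30$-frames~$x$.  Translate the triple of~$z$ by~$x^{-1}$,
and look up its two lattices together with each nearby grid point.
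Nothing is missed: if $\gamma z_i$ is within~$1$ of~$z$, then $\gamma$
carries the $4$-frame of~$z_i$ to a $30$-frame of~$z$.  Both
operations are cheap.

Obtain a first seed by ascent from $(a\Gamma_0,1)$ with $t=0$.  For
each seed representative in turn, take a $\delta/4$-dense set of
moderately many candidates in the ball of radius~$2\delta$ about it.
Add a candidate if it has a $\frac72$-frame and is more than
$\delta/2$ from all existing nodes.  The process stops, by
Lemma~\ref{lem:size}.  At the end, a point of $\Xi\times W(3)$ within
$2\delta$ of a node is within~$\delta$ of a node.  The covered part of
$\Xi\times W(3)$ is therefore open and closed.  It is invariant and
non-empty, $W(3)$ is connected, and $\Gamma_0$ is transitive on~$\Xi$.
So it is all of $\Xi\times W(3)$.  The dictionary supplies the table.

\subsection{Proof of Theorem~\ref{thm:net}}

Put $Y_t=\{\hat h_t\ge-7\}\cup(\Xi\times W(3))$.  These sets increase
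with~$t$.  By~\eqref{eq:t1} and Theorem~\ref{thm:height}(a),
$Y_{-t_1}=\Xi\times W(3)$, and $Y_{t_1}$ contains the set we must
cover.  We raise~$t$ from $-t_1$ to~$t_1$ in steps of~$\delta$.
Assume we have a net covering~$Y_t$, with its table, in which every
node other than a seed has $\hat h_t\ge-7-\delta$.

We first show that it is cheap to list the nodes within~$1$ of a
point~$z$.  The dictionary finds the seeds.  For the other nodes, take
a $\delta$-dense set of moderately many points~$z'$ in the unit ball
about~$z$, and keep those with $\hat h_t(z')\ge-7-3\delta$.  Each node
we seek is within~$\delta$ of a point we keep.  Run the ascent
from~$z'$.  Its path enters~$Y_t$ within a distance $O(d^2\delta)$ and
stays there, because heights are non-decreasing in~$t$.  The
dictionary finds a node within~$2\delta$ of the end of the path.  Now
walk back along the path, using the table of the current node to find
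a node within~$2\delta$ of each preceding point, as far as the point
of entry.  We arrive at a node within $O(d^2\delta)$ of~$z'$.  Its
table contains every node within~$\delta$ of~$z'$.

Next we pass to $t+\delta$.  A point of $Y_{t+\delta}-Y_t$ has
$\hat h_t\ge-7-\delta$.  By Theorem~\ref{thm:height}(c), it is within
$4d^2\delta$ of~$Y_t$, hence within $5d^2\delta$ of an old node.  Take
a $\delta/4$-dense set of candidates in the ball of radius
$5d^2\delta$ about each old~$z_i$.  One at a time, add those that have
$\hat h_{t+\delta}\ge-7-\delta/2$ and are more than $\delta/2$ from
all nodes then present.  They are thick, and the new net
covers~$Y_{t+\delta}$.  Two nodes or candidates within $2\eps^2$ of
each other come from old nodes within~$1$ of each other.  Those pairs
of old nodes were found in the last paragraph.  So the distance tests
and the new table cost one cheap computation for each old~$z_i$.

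A new point uses the chart of the old point it came from.  There are
$2t_1/\delta$ stages, so the total drift from a seed is $O(d^2t_1)$,
and all stored triples are small.  This proves the time bounds.
Finally, let $a=1$.  The nodes within~$\delta$ of $W(3)$ form a
connected graph, and every node outside the first orbit is joined to
an earlier one.  So $\cN$ is connected.\qed

\section{A Sparse Complex}\label{sec:complex}

\subsection{Statement of Results}

For a net~$\cN$, let $R(\cN,r)$ be the chain complex spanned by the
ordered tuples of nodes at mutual distance at most~$r$, with
repetitions allowed.  It is a complex of free $\Z\Gamma_0$-modules.
The evident bound for its rank in degree~$k$ is $M^ks$, which is too
large for us.  From now on, a \emph{chain map} is equivariant,
preserves the augmentation, and is defined in degrees at most $k+1$.

\begin{theorem}\label{thm:sparse}
  Given a net~$\cN$ with its table, one can construct, in the time of
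  $s$ cheap computations, a free $\Z\Gamma_0$-complex $C(\cN)$ whose
  rank is a moderate multiple of~$s$, with chain maps
  \[
  R(\cN,\eps^{12})\xrightarrow{\ \alpha\ }C(\cN)
  \xrightarrow{\ \iota\ }R(\cN,\eps^9).
  \]
  The generators of $C(\cN)$ are tuples of labeled nodes, with the
  usual boundary, and $\iota$ forgets the labels.  For a
  tuple~$\sigma$, the chain $\alpha(\sigma)$ is cheap to compute, and
  each node in it is within $\eps^{10}$ of a node of~$\sigma$.
\end{theorem}

We will round nodes to centers of clusters, in such a way that few
clusters meet near any one node.  Torsion in~$\Gamma_0$ prevents us
from doing this equivariantly.  The labels remove the obstruction.

\subsection{The Labels}

Call a complex \emph{$k$-acyclic} if it is non-empty and its reduced
integral homology vanishes in degrees at most~$k$.

\begin{lemma}\label{lem:E}
  One can cheaply construct a prime $q=O(d^3)$ and a simplicial
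  complex~$E$ of moderate size, on which $\Gamma_0$ acts through
  $G_q=(\cO/q\cO)^\times$, such that
  \begin{enumerate}
  \item[(a)] the stabilizer of each vertex is weakly neat;
  \item[(b)] each component is $k$-acyclic;
  \item[(c)] there is an invariant function $\wt$ from the components
    to~$\Z$ whose values sum to~$1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \emph{The prime.}  Let $T$ be a large constant multiple of~$d^3$.
  For a prime $p\le d+1$, let $p^m$ be its least power exceeding~$T$.
  The congruence $x^{2(p-1)}\equiv1\pmod{p^m}$ has at most $2p$
  solutions in $[1,T]$.  By Chebyshev's estimate, some prime~$q$ with
  $d+1<q\le T$ satisfies none of these congruences.  The $p$-part of
  $q^{2(p-1)j}-1$ is then at most~$jT$.  An element of $\GL_d(\F_q)$
  of $p$-power order is semisimple, with eigenvalues in fields
  $\F_{q^j}$, $j\le d$.  So its order is at most~$dT$.

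  \emph{Small orbits.}  The group $G_q$ has order at most~$q^d$ and
  acts faithfully on $U=\cO/q\cO$.  Let $P$ be a Sylow $p$-subgroup,
  with $p\le d+1$.  Over $\overline{\F}_q$, representations of~$P$ are
  monomial.  So $U\otimes\overline{\F}_q$ is spanned by vectors whose
  stabilizers have index at most $d^2T$.  The fixed space of a
  subgroup is defined over~$\F_q$, so the same is true of~$U$.  By
  searching through~$U$, we find a $P$-invariant spanning
  set~$\Omega$ with at most $d^3T$ elements.

  \emph{An acyclic complex.}  Let a finite set~$\Omega$ map onto a
  spanning set of a vector space~$U'$.  For $m\ge\dim U'$, let
  $Q(m,U')$ be the poset of partial functions
  $\{1,\dots,m\}\to\Omega$ whose values span~$U'$, ordered by
  extension.  We claim that its order complex is
  $(m-\dim U'-1)$-acyclic.  If $U'=0$, the poset has a least element.
  If $m=\dim U'$, the claim says only that it is non-empty.

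  In the other cases we use induction on~$m$.  Let $Q_0$ consist of
  the functions whose values on $\{1,\dots,m-1\}$ already span.  For
  each $\omega\in\Omega$ with non-zero image, let $Q_\omega$ consist
  of those with value~$\omega$ at~$m$.  These subsets are closed
  upward and cover the poset, so their order complexes cover its order
  complex.  The $Q_\omega$ are disjoint, and
  $Q_\omega\cong Q(m-1,U'/\langle\omega\rangle)$ is
  $(m-\dim U'-1)$-acyclic.  The intersection
  $Q_0\cap Q_\omega\cong Q(m-1,U')$ is $(m-\dim U'-2)$-acyclic.  Its
  inclusion in~$Q_0$ is a homotopy equivalence, since forgetting the
  value at~$m$ retracts $Q_0$ onto $Q(m-1,U')$.  Hence the union of
  $Q_0$ with one~$Q_\omega$ is homotopy equivalent to~$Q_\omega$.
  Adding the others one at a time, we get the claim by Mayer--Vietoris.

  For $p\le d+1$, let $Q^{(p)}$ be the order complex of $Q(d+k+1,U)$.
  It is $k$-acyclic, and $P$ acts freely on its vertices.  A chain is
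  determined by its largest function and the step at which each
  argument enters the domain, so $Q^{(p)}$ has moderate size.  For
  $p>d+1$, let $Q^{(p)}$ be a point.  Define
  \[
  E=\coprod_{p}G_q\times_{P}Q^{(p)},
  \]
  where $p$ runs over the primes dividing $|G_q|$ and $P$ is a Sylow
  $p$-subgroup.  Then (b) holds.  The $p$-th piece has $[G_q:P]$
  components.  These numbers have no common factor, which gives~(c).

  Suppose $\gamma$ fixes a vertex.  The order~$m$ of its image
  in~$G_q$ has no prime factor $\le d+1$.  Let a root of
  unity~$\theta$ be an eigenvalue of~$\gamma$.  Then
  $\theta^m\equiv1\pmod q$, so $\theta^m=1$ because $q\ge3$.  As
  $\theta$ has degree at most~$d$, its order has no prime factor
  $>d+1$.  Thus $\theta=1$, proving~(a).
\end{proof}

To act on~$E$, we keep with each chart~$g$ the class of~$g^{-1}$ in
$I/qI$, where $I=g^{-1}\cO$.  It is obtained cheaply from the class
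for the earlier chart.  These classes determine $gxg'^{-1}$
modulo~$q$.

\subsection{Rounding}

Use the table to fix a reflexive, symmetric, invariant relation of
\emph{adjacency} on~$\cN$, which holds at distance at most $\eps^{12}$
and fails at distance greater than $2\eps^{12}$.  Let $S(w)$ be the
set of nodes adjacent to~$w$.  Let $E_0$ be the vertex set of~$E$, and
let $\cV=\Gamma_0\bs(E_0\times\cN)$, a set with $|E_0|s$ elements.

\begin{lemma}\label{lem:round}
  In the time of $s$ cheap computations, one can construct an
  equivariant map $\pi:E_0\times\cN\to\cN$ such that $\pi(y,v)$ is
  within $\eps^{10}$ of~$v$, and
  \[
  \sum_{(y,w)\in\cV}|\pi(y,S(w))|^{k+2}
  \]
  is at most a moderate multiple of~$s$.
\end{lemma}

\begin{proof}
  Make $\cV$ a graph by joining the classes of $(y,v)$ and $(y,w)$
  when $v$ and~$w$ are adjacent.  We divide it into clusters, in
  phases $1,2,\dots$.  At the start of a phase, all vertices not yet
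  in a cluster are active.  Choose an active vertex as a center.  Let
  $r\ge0$ be the least even integer for which the graph ball of radius
  $r+2$ contains at most twice as many active vertices as the ball of
  radius~$r$.  The active vertices in the smaller ball form a cluster,
  and all those in the larger ball become inactive.  The phase ends
  when no active vertex is left.

  A graph ball of radius at most $\eps^{-12}$ has at most $M$
  vertices, so $r\le2\log_2M\le\eps^{-2}/2$.  Each phase clusters at
  least half of the remaining vertices.  Two clusters from the same
  phase are at graph distance at least~$3$.

  Given $(y,v)$, lift a shortest path from its class to the center of
  its cluster.  The lift ends at a pair $(y,v')$, with $v'$ within
  $\eps^{10}$ of~$v$.  Put $\pi(y,v)=v'$.  Two pairs $(y,v')$ and
  $(y,v'')$ over the same center differ by an element of the
  stabilizer of~$y$.  By Lemmas \ref{lem:thick} and~\ref{lem:E}(a),
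  they are equal if $v'$ and~$v''$ are within~$\eps^4$.  It follows
  that $\pi$ is well defined and equivariant.  It also follows that
  each cluster contributes at most one element to $\pi(y,S(w))$.

  The image of $\{y\}\times S(w)$ meets at most one cluster from each
  phase.  So if $|\pi(y,S(w))|\ge j$, it contains a vertex clustered
  in phase~$j$ or later.  This happens for at most $2^{1-j}M|\cV|$
  classes $(y,w)$.  The sum is therefore at most
  $M|\cV|\sum_jj^{k+2}2^{1-j}$, a moderate multiple of~$s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}

For $i\le k+1$, let $C_i(\cN)$ be spanned by the tuples
$((y_0,v_0),\dots,(y_i,v_i))$ in $E_0\times\cN$ such that the $y_j$
lie in one simplex of~$E$, and such that for some node~$w$ we have
$v_j\in\pi(y_j,S(w))$ for all~$j$.  This set of tuples is closed under
faces, and $\Gamma_0$ acts on it freely.  To list the orbits, we may
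take $w$ among $z_1,\dots,z_s$.  There are moderately many choices for
the~$y_j$.  For each, the number of choices for the~$v_j$ is at most
$\sum_j|\pi(y_j,S(w))|^{k+2}$.  Lemma~\ref{lem:round} now bounds the
rank and the time.  The nodes of a tuple are within
$2\eps^{10}+4\eps^{12}\le\eps^9$ of each other, so $\iota$ is defined.

Let $\sigma$ be a tuple in $R(\cN,\eps^{12})$, and $E'$ a component
of~$E$.  Let $K(\sigma,E')$ be spanned by the tuples in which the
$y_j$ lie in a simplex of~$E'$ and $v_j\in\pi(y_j,\sigma)$.  Through
degree $k+1$ it is a subcomplex of $C(\cN)$: take $w$ to be any node
of~$\sigma$.  It is the ordered chain complex of the simplicial
complex obtained from~$E'$ by replacing each vertex~$y$ with the full
simplex on the non-empty set $\pi(y,\sigma)$.  The projection to~$E'$
has a section, and the composite of the two is contiguous to the
identity.  So $K(\sigma,E')$ is $k$-acyclic.  It is equivariant in
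$(\sigma,E')$, and it contains $K(\sigma',E')$ for each face $\sigma'$
of~$\sigma$.

By induction on the degree, choose equivariantly
$\alpha(\sigma,E')\in K(\sigma,E')$ so that it is a vertex in
degree~$0$, and so that
$\partial\alpha(\sigma,E')=\alpha(\partial\sigma,E')$.  This is
possible through degree $k+1$, since the action on tuples is free.
Put
\[
\alpha(\sigma)=\sum_{E'}\wt(E')\,\alpha(\sigma,E').
\]
By Lemma~\ref{lem:E}(c), this is a chain map.

To compute it, translate $\sigma$ so that its first node is
some~$z_i$, and treat its faces recursively.  The complex
$K(\sigma,E')$ has moderate rank through degree $k+1$.  A Smith normal
form gives a right inverse of~$\partial$ on the boundaries, with
entries of moderate bit length.  Applying it adds a moderate number of
bits in each degree.  There are $O((k+2)!)$ recursive calls, so the
computation is cheap.\qed

\section{Computing Hecke Operators}\label{sec:hecke}

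Apply Theorem~\ref{thm:net} twice.  With $1$ in place of~$a$, it gives
a net~$\cN$ in~$X$; in this case we write $h$ for~$h_0$.  With the
given~$a$, it gives a net~$\cN'$ in $\Xi\times X$.  By
Theorem~\ref{thm:height}(a), $\cN$ covers $\{h\ge-6\}$, and $\cN'$
covers $\{h_t\ge-6\}$ for every $t\ge0$.

Let $C\subseteq C(\cN)$ be spanned by the tuples whose nodes all have
$h\ge-4$.  This is the complex of Theorem~\ref{main}.  Part~(a)
follows from Lemma~\ref{lem:size} and Theorems \ref{thm:net}
and~\ref{thm:sparse}.  Similarly, let $C'(t,c)\subseteq C(\cN')$ be
spanned by the tuples whose nodes have $h_t\ge-c$.

\subsection{Subdivision}

A tuple $(v_0,\dots,v_i)$ spans a \emph{straight simplex}, the
geodesic cone from~$v_0$ over the straight simplex of
$(v_1,\dots,v_i)$.  The construction is equivariant and compatible
with faces.  If the tuple has diameter~$r$, so does the simplex.  By
convexity of the distance and induction on~$i$, the simplex is
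$ir$-Lipschitz for the $1$-norm on barycentric coordinates.

The edgewise subdivision of order~$J$ cuts an ordered $i$-simplex into
$J^i$ ordered simplices, compatibly with faces~\cite{EG}.  In the
$1$-norm, the pieces have diameter at most $(i+1)/J$.  Take
$J=\eps^{-6}$.

Let $\Psi$ be the identity or one of the maps~$\Psi_t$ of~(H2).  Given
a tuple of diameter at most~$\eps^9$ and degree at most $k+1$,
subdivide its straight simplex and apply~$\Psi$.  The pieces then have
diameter at most $2(k+2)^2\eps^{15}\le\delta/2$.  Suppose they lie in
a set covered by a net.  Replace each vertex by a node within
$5\delta/4$ of it.  Each vertex is interior to a unique face, and we
let the choice depend, equivariantly, only on that face and the
position in it.  The signed sum of the resulting tuples defines a
chain map, and these tuples have diameter at most~$3\delta$.  We call
this operation \emph{resampling along~$\Psi$}.  It is cheap on each
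tuple, by Theorem~\ref{thm:net}.

\subsection{The Chain Map}

For a $\Z\Gamma_0$-complex~$R$, write
$R^a=\Z[\Gamma_0a\Gamma_0]\otimes_{\Z\Gamma_0}R$.  It is the sum of
the complexes $b\otimes R$ over $b\Gamma_0\in\Xi$.  For
$0\le j\le2k+2$, let $R(j)\subseteq R(\cN,(3+2j)\delta)$ be spanned by
the tuples whose nodes have $h\ge-3-2j\eps^{12}$.  The map~$\alpha$
for~$\cN$ is defined on every $R(j)$ and carries it into~$C$.

\emph{The first step.}  Let $t_0=\lceil2\log\nu\rceil$.  Since
$\nu^2\cO_\xi\subseteq\cO'_\xi\subseteq\cO$,
Theorem~\ref{thm:height}(a) gives
\[
h_{t_0}(\xi,Z)\ge\log\lambda(\cO'_\xi,Z)-\tfrac12\ge h(Z)-\tfrac12 .
\]
For $\xi\in\Xi$ and a tuple~$\sigma$ of~$C$, place $\iota(\sigma)$ on
the sheet~$\xi$, resample it into~$\cN'$ along the identity, and
apply~$\alpha$.  This is a chain map $\Z[\Xi]\otimes C\to C'(t_0,5)$.

To list a basis of the source, we need the $|\Xi|$ lattices
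$g^{-1}b\cO$ in the chart~$g$ of each representative of~$\cN$.  We
find them by a search through the graph $\Gamma_0\bs(\Xi\times\cN)$,
which is connected by Theorem~\ref{thm:net}.

\emph{Lowering the temperament.}  Put $\eta=\eps^7$, and let
$2\le c\le5$.  On $C'(t,c)$, apply~$\iota$, resample along~$\Psi_t$,
and apply~$\alpha$.  The straight simplices have
$h_t\ge-c-\eps^9$.  The flow raises $h_t$ by~$\eta$, or up to the
level~$-2$.  Choosing nodes and applying~$\alpha$ lose less
than~$\eps^9$.  Lowering $t$ by $\eta/3$ loses at most $\eta/3$.  We
therefore get a chain map
\[
C'(t,c)\to C'(t',c'),\quad t'=\max\{t-\tfrac\eta3,\,0\},\quad
c'=\max\{c-\tfrac\eta2,\,2+\tfrac\eta2\}.
\]
After $(3t_0+6)/\eta$ such steps we reach $C'(0,2+\eta/2)$.

\emph{The last step.}  For $\xi=b\Gamma_0$,
Theorem~\ref{thm:height}(a) gives
\[
h(b^{-1}Z)\ge\log\lambda(\cO_\xi,Z)-\tfrac12\ge h_0(\xi,Z)-\tfrac12 .
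\]
On the sheet~$\xi$, we may thus resample along the identity into the
translated net~$b\cN$.  This is a chain map
$C'(0,2+\eta/2)\to R(0)^a$.  To find a node of $b\cN$ near a point
stored as $(I,I',Z)$, we give the triple $(I',I',Z)$ to the search
procedure for~$\cN$.

Let $\Theta:\Z[\Xi]\otimes C\to R(0)^a$ be the composite of all these
maps.  It sends $\xi\otimes C$ into the summand for~$\xi$.  Define
\[
\Phi_a(\sigma)=\sum_{\xi\in\Xi}(1\otimes\alpha)\,
\Theta(\xi\otimes\sigma)\ \in\ C^a .
\]
We output the matrices of the separate steps, with $1\otimes\alpha$
included in the last one.  There are $(\ell/\eps)^{O(1)}$ steps.  In
each, the source has rank at most $B|\Xi|$, and the image of a basis
element is cheap to compute.  After enlarging~$c_1$, this proves
Theorem~\ref{main}(b).

\subsection{Identifying the Operator}

The complex~$C$ need not be acyclic.  The next lemma is a sufficient
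substitute.

\begin{lemma}\label{lem:acyclic}
  The inclusion $R(j)\to R(j+1)$ is zero on reduced homology.  Hence,
  for a subgroup $\Gamma\subseteq\Gamma_0$, every augmented complex of
  free $\Z\Gamma$-modules has a $\Gamma$-equivariant chain map to
  $R(k+1)$.  Any two such maps are equivariantly homotopic in
  $R(2k+2)$, in degrees at most~$k$.
\end{lemma}

\begin{proof}
  Let $r=(3+2j)\delta\le\eps^{12}$.  The straight simplices of a
  reduced cycle in $R(j)$ form a singular cycle in
  $Y=\{h\ge-3-(2j+1)\eps^{12}\}$.  By~(H1), $Y$ is contractible.
  Singular simplices of diameter at most~$r$ compute its homology, so
  the cycle bounds a chain of such simplices.  Choose a node
  within~$\delta$ of each point of~$Y$, and replace each singular
  simplex by the tuple of nodes chosen for its vertices.  We get a
  chain in $R(j+1)$.  Its boundary is the original cycle with each
  node moved by at most~$\delta$.  The prism operator shows that this
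  is homologous to the original cycle in $R(j+1)$.

  Now construct maps on free bases by induction on the degree.  A
  chain map can be made to take degree~$i$ into $R(i)$, for
  $i\le k+1$.  A homotopy can be made to take degree~$i$ into
  $R(k+2+i)$, for $i\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
  Choose chain maps $\chi:C\to\cF$ and $\theta:\cF\to R(k+1)$
  for~$\Gamma_0$, and put $\psi=\alpha\theta:\cF\to C$.  These maps
  are used only in the proof.  Since $\cF$ is a free resolution,
  $\chi\psi$ is homotopic to the identity in degrees at most~$k$.  So
  $\psi^*\chi^*$ is the identity of $H^i(\Gamma_0;\rho)$ for $i\le k$.
  The injection in the theorem is~$\chi^*$.

  Define a second chain map $\Theta':\Z[\Xi]\otimes C\to R(k+1)^a$ by
  \[
  \Theta'(b\Gamma_0\otimes\sigma)=b\otimes\theta(b^{-1}\chi\sigma).
  \]
  This does not depend on the choice of~$b$ in its coset.  Both
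  $\Theta$ and~$\Theta'$ are induced from their restrictions to the
  summand for~$a\Gamma_0$.  These restrictions are equivariant for
  $\Gamma_0\cap a\Gamma_0a^{-1}$.  Apply Lemma~\ref{lem:acyclic} to
  the conjugate group $\Gamma=a^{-1}\Gamma_0a\cap\Gamma_0$.  It shows
  that $\Theta$ and~$\Theta'$ are homotopic in $R(2k+2)^a$, where
  $1\otimes\alpha$ is still defined.  For a cocycle~$f$ of degree at
  most~$k$, the class $\Phi_a^*[f]$ is therefore represented by
  \[
  \sigma\mapsto\sum_{b\Gamma_0\in\Xi}
  b\,f\bigl(\psi(b^{-1}\chi\sigma)\bigr).
  \]
  By~\eqref{eq:hecke}, $\Phi_a^*=\chi^*T_a\psi^*$.  Thus
  $\Phi_1^*=\chi^*\psi^*$ is a projection onto the image of~$\chi^*$,
  and $\Phi_a^*\chi^*=\chi^*T_a$.
\end{proof}

\begin{proof}[Proof of the Corollary]
  Apart from the first, the charts of either net correspond to
  distinct ideals $x^{-1}\cO$, where $x$ is a $4$-frame for some
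  point.  By~\eqref{eq:Wthick}, that point is within~$\delta$ of a
  node of~$\cN$.  So $x$ is, modulo~$\Gamma_0$, a $30$-frame for one
  of the representatives of~$\cN$.  The number of charts is thus at
  most $61^dB+1$, whatever $\deg T_a$ is.  We can multiply out any
  group element in the output in time $(B\ell)^{O(1)}$.

  Integer linear algebra gives $H^i(C;\rho)$ and the image
  of~$\Phi_1^*$ in time $(B\ell r)^{O(1)}$.  Apply the factors
  of~$\Phi_a$, one after another, to cocycles that generate this
  image.  Each factor has at most $(B\ell)^{O(1)}\deg T_a$ non-zero
  terms, and adds at most $(B\ell r)^{O(1)}$ bits to each coordinate.
  Finally, express the results in terms of the generators.
\end{proof}

\section{Some Lower Bounds}\label{sec:lower}

The following two examples rest on standard facts.  They limit the
rank of any free complex with the property in Theorem~\ref{main}(c),
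and so the time of any algorithm that writes one down.

Let $\cO\subset M_2(\Z)$ consist of the matrices that are upper
triangular modulo a prime~$p$.  Then $\Delta=16p^2$.  The dimension of
$H^1(\cO^\times;\Q)$ is at least the genus of the modular curve
$X_0(p)$, which is at least $(p-13)/12$.  So the exponent $1/2$ in~$B$
cannot be lowered, even for $d=4$ and $k=1$.

Now let $\cO=M_n(\Z)$ and $k=n^2$.  We use the involution studied by
Rohlfs~\cite{Roh}.  The map $Z\mapsto Z^{-1}$ acts on the manifold
$\Gamma(3)\bs X$, where $\Gamma(3)$ is the principal congruence
subgroup.  A positive definite unimodular lattice has a Gram matrix
$S\equiv1\pmod3$, because its form is standard over~$\F_3$ and
$\GL_n(\Z)\to\GL_n(\F_3)$ is onto.  The class of~$S$ is an isolated
fixed point, since $Z\mapsto SZ^{-1}S$ is the geodesic symmetry
at~$S$.  By the mass formula \cite[Ch.~II]{MH}, there are at least
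$n^{n^2/4}e^{-O(n^2)}$ such lattices up to isometry.  By Smith theory
\cite[Ch.~III]{Bre}, the total dimension of $H^*(\Gamma(3);\F_2)$ is
at least the number of isolated fixed points.  By Shapiro's Lemma, it
is at most $3^{n^2}$ times the rank of the complex.  That rank is
therefore at least $\exp(\frac14n^2\log n-O(n^2))$.

\end{document}
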